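\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\Hel}{{\cal H}_{\rm el}}
\newcommand{\HNF}{H_{\rm NF}}
\newcommand{\ENF}{E_{\rm NF}}
\newcommand{\Sch}{\mathscr S}
\newcommand{\ep}{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Short Proof of the Asymptotic Expansion for Vibrational Levels
Associated with Symmetric Hydrogen Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hagedorn and Joye that the
vibrational levels in their model of a symmetric Hydrogen bond have
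asymptotic expansions to all orders. One substitution removes the electron
Hamiltonian from the eigenvalue equation and leaves a non-degenerate
Rayleigh--Schr\"odinger problem. One inequality provides what is needed about
the anharmonic normal form, including the borderline case in which its
potential vanishes along a parabola.
\end{abstract}

\section{Introduction}

In the time--independent Born--Oppenheimer approximation, molecular energies
are expanded in a small parameter $\eps$, and the nuclei vibrate harmonically
to leading order. Hagedorn and Joye \cite{HJ1} identified a different regime,
suited to ions such as $FHF^-$. There the proton has mass of order
$\eps^{-3}$, the heavy nuclei have masses of order $\eps^{-4}$, and the
leading vibrational energies are the eigenvalues of an anharmonic operator
$\HNF$. Their main result \cite[Theorems 3.6 and 3.7]{HJ1} attaches to each
simple eigenvalue of $\HNF$ an energy level and a quasimode with complete
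expansions in $\eps^{1/2}$. The sequel \cite{HJ2} concerns non--symmetric
bonds.

The proof in \cite{HJ1} follows the multiple scales method of \cite{Hag}. It
doubles the nuclear variables, adds an infinite sequence of counterterms, and
uses shrinking cutoffs. The properties of $\HNF$ come from Persson's theorem,
Combes--Thomas theory, a weighted gradient estimate, and the Paley--Wiener
theorem. Our proof uses none of these. It has two ingredients:
\begin{enumerate}
\item We write the wave function as $(P+\eps^2r)\,u$, where $P$ is the
electronic eigenprojection and $r$ is the reduced resolvent. The equation for
$u$ involves only $\HNF$ and smooth bounded operators, and its limit as
$\eps\to0$ has a one--dimensional kernel. A single recursion solves it. A
fixed cutoff is absorbed into the coefficients, so Taylor's theorem is the
only error estimate.
\item Expanding one square shows that $\HNF$ controls a positive power of
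$|x|$. This gives both the discreteness of its spectrum and the rapid decay
of all terms in the expansion.
\end{enumerate}

Expansions without multiple scales are well known for harmonic wells; see
\cite{Sim1} for scalar potentials and \cite{HT,Ray} for Born--Oppenheimer
problems. If the rescaled molecular Hamiltonian is expanded directly, its
leading term has an infinite--dimensional kernel, and different components of
each coefficient are determined at different orders. Moreover, only the
resolvent of the electron Hamiltonian is assumed smooth in \cite{HJ1}, so
that Hamiltonian itself need not have a Taylor series. The substitution
avoids both difficulties. It is suggested by the Feshbach and Grushin
reductions of \cite{CDS,KMSW}, but we construct no effective Hamiltonian.
The second ingredient is a form of Simon's observation that the uncertainty
principle confines a particle in a narrowing valley \cite{Sim2}, proved by a
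commutator argument in the spirit of \cite{HM}. General criteria for discrete
spectrum can be found in \cite{Sim3}. Our use of weights follows Agmon
\cite{Ag}.

One point of interpretation should be stated at the outset. A quasimode
locates a point of the spectrum. In \cite{HJ1} this point is called an
eigenvalue, which tacitly assumes that the spectrum there is discrete. We
make that assumption explicit. We also verify it under a natural condition,
and show by an example that it cannot simply be dropped. These two
supplements are not used in the construction.

Section \ref{model} contains the model and the formal expansion. The main
results, Theorems \ref{lead} and \ref{asexp}, are proved in Section
\ref{math}. Section \ref{tech} contains a routine regularity lemma's proof
and the two supplements.

\section{Description of the Model}\label{model}

Let $X=(W,Z)\in\R^2$, where $W$ is the deviation from equilibrium of the
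distance between the heavy nuclei, and $Z$ is the displacement of the proton
from their midpoint. The Hamiltonian on $L^2(\R^2;\Hel)$ is
\begin{equation}\label{H1}
H_1(\eps)\ =\ -\frac{\eps^4}{2}\,\partial_W^2-\frac{\eps^3}{2}\,\partial_Z^2
+h(\eps,X),
\end{equation}
where $h(\eps,X)$ is self-adjoint on the electronic Hilbert space $\Hel$. We
allow any self-adjoint realization that acts by (\ref{H1}) on all compactly
supported $C^2$ functions $\Psi$ with $\Psi(X)\in D(h(\eps,X))$ and
$h\Psi\in L^2$. The form sum is one.

As in \cite{HJ1}, we assume for small $\eps\ge0$ and $X$ near the origin that
$h(\eps,X)$ has an isolated simple eigenvalue
\begin{equation}\label{E1}
E_1(\eps,X)\ =\ E_0+a_1W^2+(a_2\eps-a_3W)Z^2+a_4Z^4+S(\eps,X),
\end{equation}
whose eigenprojection $P(X)$ does not depend on $\eps$, and that
\begin{equation}\label{S}
|S(\eps,X)|\ \le\ C\,(|W|+Z^2)^3 .
\end{equation}
Near the origin, (\ref{S}) is equivalent to the bound in \cite{HJ1} by a
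finite sum of terms $|W^\alpha Z^{2\beta}|$ with $\alpha+\beta\ge3$. The
constants $a_1,a_3,a_4$ are positive, and
\begin{equation}\label{hyp}
a_3^2<4a_1a_4,\qquad\mbox{or}\qquad a_3^2=4a_1a_4\ \mbox{ and }\ a_2\ge0 .
\end{equation}
We set $P_0=P(0)$ and fix a unit vector $\Phi_0$ in its range. The reduced
resolvent $r(\eps,X)$ is the bounded operator with $Pr=0$ and
$(h-E_1)\,r=1-P$.

We now rescale. Let $\delta=\eps^{1/2}$ and $x=(w,z)$. For any function
$F(\eps,X)$, write
\[
\widehat F(\delta,x)\ =\ F(\delta^2,\,\delta^2w,\,\delta z).
\]
The unitary map $(U\Psi)(x)=\eps^{3/4}\Psi(\eps w,\eps^{1/2}z)$ transforms
$\eps^{-2}(H_1(\eps)-E_0)$ into
\begin{equation}\label{Hhat}
\widehat H\ =\ \HNF+\delta^{-4}\widehat S+\delta^{-4}(\widehat h-\widehat E_1)
\end{equation}
on the region where (\ref{E1}) holds. Here
\[
\HNF=-\tfrac12\Delta_x+\ENF(x),\qquad
\ENF(x)=a_1w^2+(a_2-a_3w)z^2+a_4z^4 .
\]
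With $b=a_3/(2a_1)$ and $q=w-bz^2$, condition (\ref{hyp}) gives
\begin{equation}\label{square}
\ENF\ =\ a_1q^2+(a_4-a_1b^2)z^4+a_2z^2\ \ge\ a_1q^2-C .
\end{equation}
Since $\ENF$ is smooth and bounded below, $\HNF$ is essentially self-adjoint
on $C_0^\infty(\R^2)$ \cite[Theorem X.28]{RS}. Throughout the paper, $\cE_2$
is a simple eigenvalue of $\HNF$ with normalized eigenfunction $f_0$.

\head{The Substitution}
Fix $\chi\in C_0^\infty(\R^2)$, independent of $\eps$, equal to $1$ near the
origin and supported in a sufficiently small neighborhood of it. Put
\[
J\ =\ \chi\,(P+\eps^2r),\qquad\mbox{so that}\qquad
(h-E_1)\,J\ =\ \eps^2\chi\,(1-P).
\]
The factor $\eps^2$ cancels the $\delta^{-4}$ in the last term of
(\ref{Hhat}). We obtain the exact identity
\begin{equation}\label{key}
(\widehat H-\lambda)\,\widehat Ju\ =\ Bu+(\HNF-\lambda)\,\widehat Ju,
\qquad
B=\widehat\chi\,(1-\widehat P)+\delta^{-4}\,\widehat S\,\widehat J .
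\end{equation}
By (\ref{S}), $\widehat S\widehat J=O(\delta^6)$ for fixed $x$. So, when the
data are smooth, $B$ and $\widehat J$ have Taylor series
\[
B\sim\sum_{k\ge0}\delta^kB_k(x),\qquad
\widehat J\sim\sum_{k\ge0}\delta^kJ_k(x),\qquad
B_0=1-P_0,\quad J_0=P_0 .
\]
Their coefficients are polynomials in $x$ with values in the bounded
operators on $\Hel$. We insert $u=\sum\delta^nu_n$ and
$\lambda=\sum\delta^n\lambda_n$ in the right side of (\ref{key}), and require
each power of $\delta$ to vanish.

\head{\underline{Order $0$}}
We take $\lambda_0=\cE_2$ and $u_0=f_0\Phi_0$. Then the equation is
$Lu_0=0$, where
\[
L\ =\ (1-P_0)+(\HNF-\cE_2)\,P_0 ,
\]
and it is satisfied.

\head{\underline{Order $n\ge1$}}
The equation is
\begin{equation}\label{rec}
Lu_n\ =\ \lambda_nu_0-g_n,\qquad
g_n=\sum_{k=1}^n(B_k+\HNF J_k)\,u_{n-k}
-\sum_{\substack{j+k+l=n\\ j,\,l<n}}\lambda_jJ_ku_l .
\end{equation}
Only earlier terms occur in $g_n$. We choose $\lambda_n=\bra u_0,g_n\ket$ and
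invert $L$ on the orthogonal complement of $u_0$. The next section justifies
this procedure.

\section{Mathematical Considerations}\label{math}

We write $\bra x\ket=(1+|x|^2)^{1/2}$. Constants $C$ may change from line to
line.

\begin{prop}\label{coercive}
Assume (\ref{hyp}). There is a constant $C$ such that, for all
$v\in C_0^\infty(\R^2)$,
\begin{equation}\label{ineq}
\|\nabla v\|^2+\|\bra x\ket^{1/4}v\|^2\ \le\ C\,\bra v,(\HNF+C)\,v\ket .
\end{equation}
In particular, $\HNF$ has compact resolvent.
\end{prop}

\head{Proof}
By (\ref{square}), the right side controls $\|\nabla v\|^2+\|qv\|^2+\|v\|^2$.
Let $m=q\tanh z$. Integration by parts gives
\[
0\ \le\ \|\partial_zv-mv\|^2\ =\
\|\partial_zv\|^2+\int(m^2+\partial_zm)\,|v|^2 .
\]
We have $m^2\le q^2$ and
$-\partial_zm=2bz\tanh z-q\cosh^{-2}z\ge2b(|z|-1)-|q|$. Therefore
\[
2b\int|z|\,|v|^2\ \le\ \|\partial_zv\|^2+\int(q^2+|q|+2b)\,|v|^2 .
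\]
Since $|w|\le|q|+bz^2$, we also have $\bra x\ket^{1/2}\le C(1+q^2+|z|)$. This
proves (\ref{ineq}). By (\ref{ineq}) and Rellich's theorem, the form domain
of $\HNF$ embeds compactly in $L^2$.\ep

\begin{prop}\label{schwartz}
If $f\in L^2(\R^2)$, $\lambda\in\R$, and $g=(\HNF-\lambda)f$ belongs to the
Schwartz space $\Sch(\R^2)$, then $f\in\Sch(\R^2)$.
\end{prop}

\head{Proof}
By interior elliptic regularity, $f$ is smooth. For real
$\rho\in C_0^\infty$, integration by parts gives
\[
\bra\rho f,(\HNF-\lambda)\,\rho f\ket\ =\
\mbox{Re}\,\bra\rho f,\rho g\ket+\tfrac12\|f\,\nabla\rho\|^2 .
\]
Take $\rho=\bra x\ket^s\chi(x/R)$ with $s\ge0$. Then
$|\rho|+|\nabla\rho|\le C_s\bra x\ket^s$, uniformly in $R\ge1$. We apply
(\ref{ineq}) to $\rho f$ and let $R\to\infty$. By Fatou's lemma,
\[
\|\bra x\ket^s\nabla f\|+\|\bra x\ket^{s+1/4}f\|\ \le\
C_s\left(\|\bra x\ket^sf\|+\|\bra x\ket^sg\|\right).
\]
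Let ${\cal D}$ be the space of functions whose products with all polynomials
lie in $L^2$. Taking $s=0,\frac14,\frac12,\dots$ in turn, we find
$f,\nabla f\in{\cal D}$. This used only that $f\in L^2$ is smooth and that
$g\in{\cal D}$.

Suppose all derivatives of $f$ of order at most $n$ lie in ${\cal D}$. For
$|\alpha|=n$,
\[
(\HNF-\lambda)\,\partial^\alpha f\ =\
\partial^\alpha g-[\partial^\alpha,\ENF]\,f\ \in\ {\cal D},
\]
because $\ENF$ is a polynomial. So $\nabla\partial^\alpha f\in{\cal D}$ by
the previous step. By induction and Sobolev embedding,
$f\in\Sch(\R^2)$.\ep

In particular, $f_0\in\Sch(\R^2)$. For the electrons we need only the
following standard fact, whose proof is recalled in Section \ref{tech}. We
say that $h$ is $C^k$ in the strong resolvent sense if $(h-i)^{-1}$ is
strongly $C^k$.

\begin{lem}\label{el}
If, for some fixed $\eps$, $h$ is $C^2$ in $X$ in the strong resolvent sense
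near $X=0$, then $P$ is strongly $C^2$ near $X=0$. If $h$ is $C^\infty$ in
$(\eps,X)$ in that sense near $(0,0)$, then $P$, $r$, and $E_1$ are
$C^\infty$ in norm near $(0,0)$.
\end{lem}

Both theorems use the following consequence of the spectral theorem, valid
for complex $\lambda$ and non-zero $\psi\in D(\widehat H)$:
\begin{equation}\label{dist}
\mbox{dist}\,(\lambda,\sigma(\widehat H))\ \le\
\|(\widehat H-\lambda)\psi\|\,/\,\|\psi\| .
\end{equation}

\begin{thm}\label{lead}
Assume (\ref{E1})--(\ref{hyp}), and that $h$ is $C^2$ in $X$ in the strong
resolvent sense near the origin. Let $\cE_2$ be a simple eigenvalue of
$\HNF$. Then for small $\eps>0$ there is $\cE(\eps)\in\sigma(H_1(\eps))$ with
\[
\cE(\eps)\ =\ E_0+\eps^2\cE_2+O(\eps^{5/2}).
\]
If $H_1(\eps)$ has no essential spectrum in a fixed interval around $E_0$,
then $\cE(\eps)$ is an eigenvalue.
\end{thm}

\head{Proof}
By Lemma \ref{el}, $\varphi=\chi P\Phi_0$ is a compactly supported $C^2$
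function of $X$, independent of $\eps$. Let $\psi=f_0\widehat\varphi$. By
dominated convergence, $\|\psi\|\to1$. Since $(h-E_1)\varphi=0$,
\[
(\widehat H-\cE_2)\,\psi\ =\ \delta^{-4}\widehat S\,f_0\,\widehat\varphi
-\nabla f_0\cdot\nabla\widehat\varphi-\tfrac12f_0\,\Delta\widehat\varphi .
\]
The first and second derivatives of $\widehat\varphi$ are uniformly
$O(\delta)$, and $|\delta^{-4}\widehat S|\le C\delta^2(|w|+z^2)^3$ on its
support. As $f_0\in\Sch(\R^2)$, the right side has norm $O(\delta)$. Now
apply (\ref{dist}).\ep

Let $\Sch=\Sch(\R^2;\Hel)$. We write $u(\delta)\sim\sum\delta^nu_n$ in $\Sch$
if, for every $N$, each Schwartz seminorm of
$u(\delta)-\sum_{n<N}\delta^nu_n$ is $O(\delta^N)$.

\begin{thm}\label{asexp}
Assume in addition that $h$ is $C^\infty$ in $(\eps,X)$ in the strong
resolvent sense near $(0,0)$. Then $\cE(\eps)$ in Theorem \ref{lead} can be
chosen so that
\[
\cE(\eps)\ \sim\ E_0+\eps^2\sum_{n\ge0}\eps^{n/2}\lambda_n,
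\qquad\lambda_0=\cE_2 .
\]
Furthermore, there is a quasimode $\Psi(\eps)\in D(H_1(\eps))$ with
\[
U\Psi(\eps)\ \sim\ \sum_{n\ge0}\eps^{n/2}\psi_n\quad\mbox{in }\Sch,
\qquad\psi_0=f_0\Phi_0,
\]
and $\|(H_1(\eps)-\cE(\eps))\Psi(\eps)\|=O(\eps^N)$ for every $N$.
\end{thm}

\head{Proof}
We first solve (\ref{rec}). Any $u\in\Sch$ can be written uniquely as
$f\Phi_0+v$ with $P_0v=0$, and then
\[
Lu\ =\ \big((\HNF-\cE_2)f\big)\,\Phi_0+v .
\]
By Proposition \ref{coercive}, the simple eigenvalue $\cE_2$ is isolated, so
$\HNF-\cE_2$ is invertible on $f_0^\perp$. By Proposition \ref{schwartz}, the
inverse preserves Schwartz functions. Thus $L$ is a bijection of
$\Sch\cap u_0^\perp$. If $u_0,\dots,u_{n-1}\in\Sch$, then $g_n\in\Sch$, and
(\ref{rec}) has the unique solution
\[
\lambda_n=\bra u_0,g_n\ket,\qquad u_n=L^{-1}(\lambda_nu_0-g_n)
\]
with $u_n\in\Sch\cap u_0^\perp$.

Next we sum the two series by Borel's method. Let $p_0\le p_1\le\cdots$ be
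seminorms that define the topology of $\Sch$. Choose $\delta_n\downarrow0$
with $\delta_n\,(p_n(u_n)+|\lambda_n|)\le2^{-n}$, and keep the $n$-th terms
only when $\delta\le\delta_n$. The resulting finite sums satisfy
$u(\delta)\sim\sum\delta^nu_n$ in $\Sch$ and
$\lambda(\delta)\sim\sum\delta^n\lambda_n$.

Finally we estimate the error. Let $F$ be one of $J$, $\chi(1-P)$, and $SJ$.
By Lemma \ref{el}, $F$ is smooth in norm for small $\eps\ge0$ and all $X$,
with compact support in $X$. The chain rule gives
$\|\partial_\delta^N\partial_x^\alpha\widehat F\|\le
C_{N,\alpha}\bra x\ket^N$. So, by Taylor's theorem in $\delta$,
\[
\Big\|\,\partial_x^\alpha\Big(\widehat F-\sum_{k<N}\delta^kF_k\Big)\Big\|
\ \le\ C_{N,\alpha}\,\delta^N\bra x\ket^N\qquad\mbox{for all }x\in\R^2,
\]
with polynomial coefficients $F_k(x)$. For $F=SJ$, the coefficients with
$k<6$ vanish by (\ref{S}). Hence $\widehat Ju(\delta)$ and $Bu(\delta)$ have
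expansions in $\Sch$, obtained by multiplying the formal series. Since $\HNF$
is continuous on $\Sch$, the right side of (\ref{key}) has such an expansion
too. All its coefficients vanish, by $Lu_0=0$ and (\ref{rec}).

The function $\psi=\widehat Ju(\delta)$ is smooth and compactly supported.
It takes values in $D(\widehat h)$, and $\widehat h\psi$ is continuous, so
$\psi\in D(\widehat H)$. We have shown that
\[
\psi\sim\sum_{n\ge0}\delta^n\psi_n,\quad\psi_n=\sum_{k=0}^nJ_ku_{n-k},
\qquad\|(\widehat H-\lambda(\delta))\,\psi\|=O(\delta^\infty).
\]
In particular $\|\psi\|\to1$. By (\ref{dist}), there is
$\lambda'(\delta)\in\sigma(\widehat H)$ with
$\lambda'(\delta)-\lambda(\delta)=O(\delta^\infty)$. This also shows that the
$\lambda_n$ are real. We take $\cE(\eps)=E_0+\eps^2\lambda'(\delta)$ and
$\Psi(\eps)=U^{-1}\psi$.\ep

\head{Remarks}
{\bf 1.}\ The exponent $5/2$ in Theorem \ref{lead} improves the value $15/7$
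obtained in \cite{HJ1}. We have not needed $h$ to be real, $E_1$ to be the
ground state, or $S$ to be globally bounded below.

\smallskip\noindent
{\bf 2.}\ Truncation gives quasimodes of the two--scale form used in
\cite{HJ1}. By the same proof,
\[
\eps^{-3/4}\,\chi\,(P+\eps^2r)\sum_{n<N}\eps^{n/2}\,
u_n(W/\eps,\,Z/\eps^{1/2})
\]
has norm tending to $1$, and error $O(\eps^{2+N/2})$ at the energy
$\cE(\eps)$.

\smallskip\noindent
{\bf 3.}\ Only integer powers of $\eps$ occur in the energy. Indeed, the
reflection $\Pi:z\mapsto-z$ commutes with $\HNF$, so $\Pi u_0=\pm u_0$. Every
$\widehat F$ is invariant under $(\delta,z)\mapsto(-\delta,-z)$, so
$\Pi B_k\Pi=(-1)^kB_k$ and $\Pi J_k\Pi=(-1)^kJ_k$. Thus
$(\pm(-1)^n\Pi u_n,\,(-1)^n\lambda_n)$ also solves (\ref{rec}). By
uniqueness, $\lambda_n=0$ for odd $n$.

\section{Technicalities}\label{tech}

\head{Proof of Lemma \ref{el}}
Let $y$ stand for $X$ in the first case and for $(\eps,X)$ in the second. Put
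$R(y)=(h(y)-i)^{-1}$. By the uniform boundedness principle, a strongly $C^k$
family is $C^{k-1}$ in norm. Let $\Gamma$ be a small circle about $E_0$ that
separates it from the rest of $\sigma(h(0))$. For $\zeta\in\Gamma$ and small
$y$,
\[
(h(y)-\zeta)^{-1}\ =\ R(y)\,\big(1-(\zeta-i)R(y)\big)^{-1}
\]
exists and has the same regularity as $R$, by the rule
$\partial A^{-1}=-A^{-1}(\partial A)A^{-1}$. The spectral projection for the
interior of $\Gamma$ is norm continuous, so it has rank one. It equals $P$,
since $E_1(y)\to E_0$ as $y\to0$. The lemma now follows from the formulas
\[
P=\frac{-1}{2\pi i}\oint_\Gamma(h-\zeta)^{-1}d\zeta,\quad
E_1P=\frac{-1}{2\pi i}\oint_\Gamma\zeta\,(h-\zeta)^{-1}d\zeta,\quad
r=\frac{1}{2\pi i}\oint_\Gamma\frac{(h-\zeta)^{-1}}{\zeta-E_1}\,d\zeta .
\]
\ep

This completes the proofs of Theorems \ref{lead} and \ref{asexp}. We end with
the question of when $\cE(\eps)$ is an eigenvalue. Let $H_1(\eps)$ be the
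form sum, and adopt the global hypotheses of \cite{HJ1}: $E_1$ is the ground
state energy for all $X$, and $S$ is bounded below. It then suffices that the
essential spectrum of $h$ stay above $E_0$.

\begin{prop}\label{ess}
Suppose also that $h$ is norm resolvent continuous in $X\in\R^2$, and that
$\sigma_{\rm ess}(h(\eps,X))\subset[\Sigma,\infty)$ for some $\Sigma>E_0$ and
all $(\eps,X)$. Then $\sigma_{\rm ess}(H_1(\eps))\subset[\Sigma,\infty)$.
\end{prop}

\head{Proof}
Fix $\eps>0$. The operators $G(X)=\max(\Sigma-h(\eps,X),0)$ are compact,
uniformly bounded, and norm continuous in $X$, and $H_1\ge\Sigma-G$. Let
$\Psi_n$ be a normalized, weakly null Weyl sequence for
$\mu\in\sigma_{\rm ess}(H_1)$. Since $h\ge E_1$, inequality (\ref{ineq}),
applied componentwise after scaling, bounds $\nabla\Psi_n$ and
$\bra X\ket^{1/4}\Psi_n$ in $L^2$. So $\Psi_n$ is uniformly small outside a
large disc. On the disc, $G(X)(1-Q)$ is uniformly small for a suitable finite
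rank projection $Q$ on $\Hel$, and $Q\Psi_n\to0$ by Rellich's theorem. Hence
$G\Psi_n\to0$, and $\mu\ge\Sigma$.\ep

\head{Example}
Without a further condition of this kind, $H_1(\eps)$ may have no eigenvalue
near $E_0$. Let $\Hel=\mathbb C\oplus L^2((0,\infty)\times\R^2,dt\,dY)$, and
set
\[
v_X(t,Y)=e^{-t-|Y-X|^2},\qquad
M(X)(c,\eta)=\big(\bra v_X,\eta\ket,\ t\eta+c\,v_X\big).
\]
The operators $M(X)$ are unitarily equivalent, by translation in $Y$. Their
forms are non-negative on the hyperplane $c=0$, and negative at $(1,-sv_X)$
for small $s>0$. So their negative spectrum is a single simple eigenvalue
$e$.

Take $a_2=0$ and $a_3^2<4a_1a_4$, and let $h=M(X)-e+E_1(X)$. Choose
$S\in C_0^\infty(\R^2\setminus\{0\})$, even in $Z$ and so negative that the
scalar operator
\[
K\ =\ -\tfrac12\eps^4\partial_W^2-\tfrac12\eps^3\partial_Z^2+E_1-e
\]
has lowest eigenvalue $\mu<E_0-1$ for all $0<\eps\le1$. As $E_1\to\infty$ at
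infinity, $K$ has discrete spectrum and a strictly positive ground state
$\kappa$ \cite[Theorem XIII.47]{RS}. The family $h$ is real and smooth, and
it satisfies all the stated hypotheses of \cite[Theorems 3.6 and 3.7]{HJ1}.

Suppose $(f,\eta)$ solves the eigenvalue equation for $H_1=K+M(X)$ at an
energy $\cE>\mu$. Then $(K+t-\cE)\,\eta=-fv_X$. Pairing with $\kappa$ in the
variable $X$ yields
\[
(\mu+t-\cE)\,\bra\kappa,\eta(\cdot\,,t,Y)\ket\ =\
-\,e^{-t}\,\big((\kappa f)*e^{-|\cdot|^2}\big)(Y).
\]
Since $e^{-t}/(\mu+t-\cE)$ is not in $L^2(0,\infty)$, the convolution
vanishes. Taking Fourier transforms, we find $f=0$. Then $(K+t-\cE)\eta=0$,
which forces $\eta=0$ because $\sigma(K)$ is countable. Thus $H_1(\eps)$ has
no eigenvalues in $(E_0-1,\infty)$.

\end{document}
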